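\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remarks}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}

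\title{Admissible groups over function fields of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group is admissible over a field if it is the Galois group of a maximal subfield of a central division algebra over that field. Over a rational function field in two variables with algebraically closed constants, Harbater--Hartmann--Krashen proved that the Sylow subgroups of such a group are abelian of rank at most two, away from the characteristic. We show that no restriction survives for general surfaces. Over any algebraically closed field, every finite group is admissible over the function field of a product of two curves, one of which may be any given curve of positive genus. Over the complex numbers, every finite group is also admissible over the very general member of a complete deformation family of surfaces. As an application, every finite separable extension of the function field of a surface becomes a maximal subfield of a division algebra after a finite base change.
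\end{abstract}

{\em Keywords.} Admissibility, crossed products, Brauer groups, algebraic surfaces, abelian varieties.

{\em 2020 Mathematics subject classifications (MSC).} 16K20, 12F12, 14F22.

\tableofcontents

\section{Introduction}

\subsection{Admissibility}

A finite separable field extension $L/F$ is {\em adequate} if $L$ is a maximal subfield of a central division $F$-algebra. A finite group $G$ is {\em admissible} over $F$ if it is the group of an adequate Galois extension, that is, if there is a $G$-crossed product division algebra with center $F$. Schacher \cite{Sch68} raised the problem of determining the admissible groups, a refinement of the inverse Galois problem.

Over fields of large dimension there is no constraint, as generic crossed products show \cite{Ros78, Sal99}. In cohomological dimension two, the known answers are very restrictive. Schacher proved that a group admissible over $\Qbb$ has metacyclic Sylow subgroups, and that the same holds over every global function field at the primes other than the characteristic. (Every finite group is admissible over some number field, but this is an effect of wild ramification.)

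Let now $k$ be an algebraically closed field and $G$ a group of order invertible in $k$. Consider the condition
\begin{equation} \label{eq:Sylow}
    \text{every Sylow subgroup of $G$ is abelian of rank at most $2$.}
\end{equation}
Using patching, Harbater, Hartmann and Krashen \cite{HHK11} proved that \eqref{eq:Sylow} characterizes admissibility over the function field of {\em any} curve over a complete discretely valued field with residue field $k$. Neftin and Paran \cite{NP10} obtained the same criterion over $k((x,y))$. Related results concern $p$-adic curves \cite{RS13} and groups of order divisible by the characteristic \cite{Dav23}.

For function fields of surfaces over $k$, the necessity of \eqref{eq:Sylow} was established when the unramified Brauer group vanishes, for instance over $k(x,y)$ \cite[Corollaries 3.4 and 3.8]{HHK11}. The proof has two steps. By de Jong's theorem \cite{dJ04}, a $G$-crossed product division algebra has period $|G|$. Each primary part of this period is then detected by a residue, and the corresponding decomposition group contains a Sylow subgroup. The second step says nothing about unramified classes. As far as we know, it has remained open whether \eqref{eq:Sylow}, or any restriction on $G$, holds over an arbitrary surface.

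One may try to cut a generic crossed product down to a surface. Lefschetz theorems for Brauer groups bring the dimension down to three (see {\em e.g.} \cite{KLS23}). The last step, however, is a Noether--Lefschetz problem. It calls for very general hypersurfaces, which do not exist over $\bar{\Fbb}_p$, and it gives little control on the surface. We proceed differently.

\subsection{Organization of the article}

We settle the above question in all characteristics: {\em every finite group is admissible over the function field of some surface over $k$}.

In Section \ref{sec:Products}, we fix a curve $X$ of positive genus and a finite group $G$, and we construct a curve $C$ such that $G$ is admissible over $k(C \times X)$ (Theorem \ref{thm:Main}). The field $k$ may be $\bar{\Fbb}_p$, the order of $G$ may be divisible by the characteristic, and the condition on the genus is necessary. The division algebra comes from a torsor under the Jacobian of $X$ whose period equals the degree of a prescribed splitting field (Theorem \ref{thm:Torsor}).

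In these examples the curve $C$ is tailored to $X$. Section \ref{sec:Quotients} shows that the phenomenon is not confined to special points of moduli. A Mayer--Vietoris argument embeds the third cohomology of a finite group $\Pi$ into the Brauer group of the function field of $(C_1 \times C_2)/\Pi$ (Theorem \ref{thm:MV}). It follows that every finite group is admissible over the very general deformation of a suitable complex surface (Corollary \ref{coro:VeryGeneral}).

Section \ref{sec:Applications} contains two applications of Section \ref{sec:Products}. Let $F$ be the function field of any surface over $k$. Every finite separable extension of $F$ becomes adequate, without change of degree, over a finite extension of $F$ (Theorem \ref{thm:Potential}). Moreover, all finite groups are admissible over one algebraic extension of $F$ (Theorem \ref{thm:All}).

We do not determine the admissible groups over a given surface. In particular, the sufficiency of \eqref{eq:Sylow} over $k(x,y)$ is not addressed here.

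\subsection{Notations and conventions} \label{subsec:Notations}

{\bf Fields and curves.} Throughout, $k$ is an algebraically closed field. Curves over $k$ are smooth, projective and connected. We write $K^s$ for a separable closure of a field $K$. If $K$ is the function field of a curve over $k$, then $\Br(K) = 0$ by Tsen's theorem, and $K$ is Hilbertian \cite[Chapter 13]{FJ08}. In particular, all symmetric groups are Galois groups over $k(t)$. Passing to fixed fields, every finite group is the group of a Galois extension of function fields of curves.

{\bf Adequate extensions.} We put $\Br(L/F) := \Ker(\Br(F) \to \Br(L))$. If $L/F$ is separable of degree $n$, every class in $\Br(L/F)$ is represented by a central simple algebra of degree $n$ containing $L$ \cite[\S 13.3]{Pie82}. As the period divides the index, {\em $L/F$ is adequate as soon as $\Br(L/F)$ contains an element of order $n$}.

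{\bf Abelian varieties.} For a smooth projective connected $k$-variety $V$, let $P(V) := (\Pic^0_{V/k})_{\mathrm{red}}$ be its Picard variety. For an abelian variety $A$ with dual $A^\vee$, let $\Mor(V,A)$ be the group of morphisms of varieties $V \to A$. Albanese duality gives an exact sequence, functorial in $V$,
\begin{equation} \label{eq:Albanese}
    0 \to A(k) \to \Mor(V,A) \to \Hom(A^\vee, P(V)) \to 0.
\end{equation}

\section{Products of curves} \label{sec:Products}

\subsection{Curves with few maps to an abelian variety}

The following proposition replaces the Noether--Lefschetz theorem in our construction.

\begin{prop} \label{prop:Curve}
    Let $\tilde{Y} \to Y$ be a finite \'etale cover of smooth projective connected $k$-varieties of dimension at least $2$, and let $A$ be an abelian variety over $k$. There is a curve $C \subseteq Y$ with the following properties.
    \begin{enumerate}
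        \item \label{it:Connected} The inverse image $\tilde{C} \subseteq \tilde{Y}$ of $C$ is connected.
        \item \label{it:Pure} For every abelian variety $A'$, the restriction $\Mor(\tilde{Y},A') \to \Mor(\tilde{C},A')$ is injective with torsion-free cokernel.
        \item \label{it:Few} The cokernel of $\Mor(Y,A) \to \Mor(C,A)$ is a torsion group.
    \end{enumerate}
\end{prop}

We start with a specialization lemma. Its proof combines large monodromy with the Chebotarev density theorem, in the manner of Chavdarov \cite{Cha97}.

\begin{lemm} \label{lemm:Chebotarev}
    Let $U \subseteq \Abb^1_k$ be a nonempty open subset, $Q \to U$ an abelian scheme, and $\ell$ a prime invertible in $k$. Let $V$ be the rational $\ell$-adic Tate module of a geometric fibre. Assume that the image of $\pi_1(U)$ in $\GL(V)$ is an open subgroup of $\Sp(V)$, for some nondegenerate alternating form. Then, for every abelian variety $A'$ over $k$, there is $t \in U(k)$ such that $\Hom(A',Q_t) = 0$.
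\end{lemm}
\begin{proof}
    Let $W$ be the rational $\ell$-adic Tate module of $A'$. We may assume $V \neq 0$ and $W \neq 0$. Choose a finitely generated normal subring $R \subseteq k$ containing $1/\ell$ over which the data spread out to an open subset $\mathcal{U} \subseteq \Abb^1_R$ and to abelian schemes $\mathcal{Q} \to \mathcal{U}$ and $\mathcal{A}' \to \Spec(R)$. Let $\Lambda$ be the image of $\pi_1(\mathcal{U})$ in $\GL(V) \times \GL(W)$. Since $\pi_1(U)$ acts trivially on $W$, the group $\Lambda$ contains $\Lambda_0 \times \{1\}$ for an open subgroup $\Lambda_0$ of $\Sp(V)$.

    Only finitely many roots of unity have degree at most $\dim V \cdot \dim W$ over $\Qbb_\ell$. Let $N$ be a common multiple of their orders. The set of $(g,h) \in \Lambda$ such that $g^N$ and $h^N$ have no common eigenvalue is open and stable under conjugation. It is nonempty: take $h = 1$ and $g \in \Lambda_0$ with $\det(g^N - 1) \neq 0$, which exists because $\Lambda_0$ is Zariski dense in $\Sp(V)$. The Frobenius elements at closed points are dense in $\pi_1(\mathcal{U})$ by Chebotarev's theorem \cite{Ser65}, so this set contains the Frobenius $(g,h)$ at some closed point $x$.

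    Suppose there is a nonzero homomorphism $\mathcal{A}'_x \to \mathcal{Q}_x$ over a finite extension of the residue field. Then $g$ and $h$ have eigenvalues $\lambda$ and $\mu$ such that $\lambda/\mu$ is a root of unity. Its degree over $\Qbb_\ell$ is at most $\dim V \cdot \dim W$, whence $\lambda^N = \mu^N$, a contradiction.

    It remains to lift $x$. This point lies over a maximal ideal $\mathfrak{m}$ of $R$ and is given by a monic irreducible polynomial over $R/\mathfrak{m}$. Lift it to a monic polynomial over $R$ and let $t \in k$ be a root. The ring $R[t]$ is finite over $R$, and any of its maximal ideals over $\mathfrak{m}$ maps to $x$. Thus $t$ is a point of $U(k)$ that specializes to $x$. Specialization of homomorphisms of abelian schemes is injective, so $\Hom(A',Q_t) = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Curve}]
    Fix a very ample line bundle $\mathcal{O}(1)$ on $Y$. Its pullback to $\tilde{Y}$ is ample. By Serre duality and relative Serre vanishing, applied to a Poincar\'e bundle on $\tilde{Y} \times P(\tilde{Y})$, there is $m \ge 2$ such that
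    \begin{equation} \label{eq:Vanishing}
        \HH^1(\tilde{Y}, M(-m)) = 0 \quad \text{for all } M \in P(\tilde{Y})(k).
    \end{equation}
    Let $D \in |\mathcal{O}_Y(m)|$ be smooth, with inverse image $\tilde{D}$. Taking $M = \mathcal{O}$ in \eqref{eq:Vanishing}, we see that $\tilde{D}$ is connected and that $\HH^1(\tilde{Y},\mathcal{O}) \to \HH^1(\tilde{D},\mathcal{O})$ is injective. If $M \in P(\tilde{Y})(k)$ is trivial on $\tilde{D}$, then it has a nonzero section by \eqref{eq:Vanishing}, hence is trivial. So $P(\tilde{Y}) \to P(\tilde{D})$ is injective on tangent spaces and on points, {\em i.e.}, it is a closed immersion. By \eqref{eq:Albanese}, the map $\Mor(\tilde{Y},A') \to \Mor(\tilde{D},A')$ is injective, and its cokernel embeds into the torsion-free group $\Hom(A'^\vee, P(\tilde{D})/P(\tilde{Y}))$. Therefore, every smooth $D$ satisfies \ref{it:Connected} and \ref{it:Pure}.

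    If $\dim Y \ge 3$, then $P(Y) \to P(D)$ is an isogeny by the weak Lefschetz theorem, so $D$ satisfies \ref{it:Few} as well. The three properties are transitive. By Bertini's theorem and induction, we may thus assume that $Y$ is a surface.

    Since $m \ge 2$, the system $|\mathcal{O}_Y(m)|$ contains a Lefschetz pencil $(C_t)$ \cite[Expos\'e XVII]{SGA7}. Over a nonempty open subset $U \subseteq \Abb^1_k$, the curves $C_t$ are smooth, and the cokernels $Q_t$ of $P(Y) \to P(C_t)$ are the fibres of an abelian scheme. Let $\ell$ be a prime invertible in $k$. The group $\HH^1(C_t,\Qbb_\ell)$ is the orthogonal direct sum of $\HH^1(Y,\Qbb_\ell)$ and the space of vanishing cycles, and the monodromy acts on the latter through an open subgroup of its symplectic group (\cite[Th\'eor\`eme 5.10]{Del74} and \cite[\S\S 4.3--4.4]{Del80}; as the fibres have odd dimension, this holds in every characteristic). Up to a Tate twist, this space is the rational Tate module of $Q_t$.

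    Lemma \ref{lemm:Chebotarev} now gives $t \in U(k)$ with $\Hom(A^\vee,Q_t) = 0$. Every homomorphism $A^\vee \to P(C_t)$ then lands in the image of $P(Y)$, so a positive multiple of it lifts to $P(Y)$. In view of \eqref{eq:Albanese}, the curve $C := C_t$ satisfies \ref{it:Few}.
\end{proof}

\subsection{Torsors with a prescribed splitting field}

The torsors under an abelian variety that are split by a separable extension come from the points of the quotient of its Weil restriction by the diagonal. This is a standard device in the theory of visibility of Tate--Shafarevich groups (see {\em e.g.} \cite{AS02}). We show that the largest conceivable period is attained after a finite base change.

\begin{thm} \label{thm:Torsor}
    Let $K$ be the function field of a curve over $k$, let $L/K$ be a separable extension of degree $n$, and let $A \neq 0$ be an abelian variety over $k$. There is a finite extension $K'/K$ such that $L' := L \otimes_K K'$ is a field, unramified over $K'$, and such that
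    \begin{equation*}
        \Ker\left(\HH^1(K',A) \to \HH^1(L',A)\right)
    \end{equation*}
    contains an element of order $n$.
\end{thm}
\begin{proof}
    We may assume $n \ge 2$. Let $E/K$ be the Galois closure of $L/K$, with group $G$, and write $L = E^H$. We first remove the ramification.

\begin{lemm} \label{lemm:Unramified}
    There is a finite extension $K_1/K$ such that $E \otimes_K K_1$ is a field, unramified over $K_1$.
\end{lemm}
\begin{proof}
    Write $E = K[T]/(f)$ with $f$ monic. Let $S$ be the finite set of places ramified in $E$, and choose a place $w \notin S$. By weak approximation and Krasner's lemma, there is a monic $f_1 \in K[T]$ of the same degree which is Eisenstein at $w$ and satisfies $K_v[T]/(f_1) \cong K_v[T]/(f)$ for all $v \in S$. Put $K_1 := K[T]/(f_1)$. The polynomial $f_1$ is still Eisenstein at the places of $E$ above $w$, so $E \otimes_K K_1$ is a field. The places of $K_1$ above $S$ split completely in this field, and the others are unramified.
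\end{proof}

    We may therefore assume that $E/K$ comes from an \'etale $G$-cover of curves $\tilde{C}_0 \to C_0$. Put $\Omega := G/H$, a set with $n$ elements. Let $G$ act trivially on $A$ and by permutation of the coordinates on $A^\Omega$. Let $\Delta: A \to A^\Omega$ be the diagonal and $s: A^\Omega \to A$ the sum. We have a $G$-equivariant exact sequence of abelian varieties
    \begin{equation} \label{eq:Diagonal}
        0 \to A \xrightarrow{\Delta} A^\Omega \xrightarrow{q} B \to 0.
    \end{equation}
    The projection onto the coordinate indexed by the coset $H$ splits it $H$-equivariantly. Since $s \circ \Delta = n$, there is a homomorphism $u: B \to A^\Omega$ with
    \begin{equation} \label{eq:u}
        n = \Delta \circ s + u \circ q \quad \text{in } \End(A^\Omega).
    \end{equation}

    The diagonal action of $G$ on $\tilde{Y} := B \times \tilde{C}_0$ is free, so $Y := \tilde{Y}/G$ is smooth and projective, of dimension at least $2$. Let $C \subseteq Y$ and $\tilde{C} \subseteq \tilde{Y}$ be given by Proposition \ref{prop:Curve}. The curve $\tilde{C} = C \times_{C_0} \tilde{C}_0$ is connected and $G \neq 1$, so $C \to C_0$ is not constant. Hence $K' := k(C)$ is finite over $K$, the algebra $E' := E \otimes_K K'$ is the field $k(\tilde{C})$, and $L' = E'^H$ is a field unramified over $K'$.

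    Applying $\Mor(\tilde{C},-)$ to \eqref{eq:Diagonal} gives an exact sequence of $G$-modules
    \begin{equation*}
        0 \to A(E') \to \Mor(\tilde{C},A^\Omega) \to \Mor(\tilde{C},B) \to 0,
    \end{equation*}
    which splits over $H$. Let $\tilde{b}: \tilde{Y} \to B$ be the projection and $b$ its restriction to $\tilde{C}$. Then $b$ is $G$-equivariant. Let
    \begin{equation*}
        \xi \in \HH^1(G,A(E')) \subseteq \HH^1(K',A)
    \end{equation*}
    be its image under the connecting map. The class $\xi$ vanishes over $L'$, so $n\xi = 0$. Let $m$ be an integer with $m\xi = 0$. We have to prove that $n$ divides $m$.

    There is a $G$-equivariant morphism $r: \tilde{C} \to A^\Omega$ with $q \circ r = mb$. By \eqref{eq:u},
    \begin{equation*}
        nr = \Delta \circ (s \circ r) + m\,(u \circ b).
    \end{equation*}
    The morphism $s \circ r$ is $G$-invariant, so it factors through $C$. By property \ref{it:Few}, a positive multiple of it extends to $\tilde{Y}$. Since $b$ extends, a positive multiple of $r$ extends too. By property \ref{it:Pure}, $r$ itself extends to a morphism $\tilde{r}: \tilde{Y} \to A^\Omega$. The injectivity in the same property shows that $\tilde{r}$ is $G$-equivariant and that $q \circ \tilde{r} = m\tilde{b}$.

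    By the rigidity lemma, $\rho(x) := \tilde{r}(x,c) - \tilde{r}(0,c)$ is independent of $c \in \tilde{C}_0$ and defines a homomorphism $\rho: B \to A^\Omega$. It is $G$-equivariant, and $q \circ \rho = m$. Hence $m - \rho \circ q = \Delta \circ \tau$ for a $G$-invariant homomorphism $\tau: A^\Omega \to A$, and $\tau \circ \Delta = m$. As $G$ is transitive on $\Omega$, one has $\tau = \tau_0 \circ s$ for some $\tau_0 \in \End(A)$, so that $m = n\tau_0$. The ring $\End(A)$ is a nonzero free $\Zbb$-module of finite rank. Therefore the rational number $m/n$ is integral over $\Zbb$, and $n$ divides $m$.
\end{proof}

\subsection{Division algebras on a product}

\begin{coro} \label{coro:Brauer}
    Let $K$ be the function field of a curve over $k$, let $L/K$ be a separable extension of degree $n$, and let $X$ be a curve of positive genus over $k$. There is a finite extension $K'/K$ such that $L' := L \otimes_K K'$ is a field and $\Br(L'(X)/K'(X))$ contains an element of order $n$.
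\end{coro}
\begin{proof}
    Put $J := P(X)$, and let $M$ be any finite extension of $K$. Since $X$ has a $k$-point, the Galois module $\Pic(X_{M^s})$ is $J(M^s) \oplus \Zbb$. As $\Br(M) = 0$, the Hochschild--Serre spectral sequence gives an isomorphism, functorial in $M$,
    \begin{equation*}
        \Ker\left(\Br(X_M) \to \Br(X_{M^s})\right) \cong \HH^1(M,J).
    \end{equation*}
    Moreover, $\Br(X_M)$ injects into $\Br(M(X))$ because $X_M$ is regular and integral. It remains to apply Theorem \ref{thm:Torsor} with $A = J$.
\end{proof}

\begin{thm} \label{thm:Main}
    For a curve $X$ over an algebraically closed field $k$, the following are equivalent.
    \begin{enumerate}
        \item The genus of $X$ is positive.
        \item For every finite group $G$, there is a curve $C$ over $k$ such that $G$ is admissible over $k(C \times X)$.
    \end{enumerate}
\end{thm}
\begin{proof}
    Assume that $X$ has positive genus. Choose a Galois extension $L/K$ of function fields of curves with group $G$, apply Corollary \ref{coro:Brauer}, and write $K' = k(C)$. Then $L'(X)$ is a Galois extension of $K'(X) = k(C \times X)$ with group $G$, and it is adequate by \S\ref{subsec:Notations}.

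    If $X = \Pbb^1$, then $k(C \times X) = K(t)$ with $K = k(C)$. Here $\Br(\Pbb^1_K) = \Br(K) = 0$, and period equals index away from the characteristic \cite{dJ04}. Under these two conditions, \cite[Corollary 3.4]{HHK11} states that for any prime $\ell$ invertible in $k$, the Sylow $\ell$-subgroups of an admissible group are abelian of rank at most $2$. This excludes $(\Zbb/\ell)^3$.
\end{proof}

\begin{remk}
    Suppose that $|G|$ is invertible in $k$. The class constructed above is then unramified on $C \times X$. Indeed, it comes from $\Br(X_{K'})$, and it vanishes over $K'_v(X)$ for every place $v$ of $K'$, because $v$ splits completely in $L'$. Its period is thus invisible to the residue maps used in \cite{HHK11}.

    When $k = \bar{\Fbb}_p$, the curves, the extension and the algebra descend to a finite field. Hence, for every prime $p$, every finite group is admissible over the function field of a surface over a finite field of characteristic $p$.
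\end{remk}

\section{Quotients of products} \label{sec:Quotients}

\subsection{A Mayer--Vietoris argument}

Let $\Pi$ be a finite group acting faithfully on two curves $C_1$ and $C_2$ over $k$. Put $E_i := k(C_i)$ and $E := k(C_1 \times C_2)$, the latter with the diagonal action.

\begin{thm} \label{thm:MV}
    Assume that $\Hom(P(C_1),P(C_2)) = 0$. For every subgroup $\Sigma \subseteq \Pi$ there is an injective homomorphism
    \begin{equation*}
        \iota_\Sigma: \HH^3(\Sigma,k^\times) \hookrightarrow \Br(E/E^\Sigma),
    \end{equation*}
    and these homomorphisms commute with restriction to smaller subgroups.
\end{thm}
\begin{proof}
    The ring $R := E_1 \otimes_k E_2$ is a regular domain with fraction field $E$. Its spectrum is obtained from $C_1 \times C_2$ by removing the closed fibres of both projections. By Rosenlicht's lemma, a unit on a product of varieties is a product of units on the factors. This gives an exact sequence of $\Pi$-modules
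    \begin{equation*}
        1 \to k^\times \to E_1^\times \times E_2^\times \to R^\times \to 1,
    \end{equation*}
    and hence an exact sequence of Mayer--Vietoris type
    \begin{equation} \label{eq:MV}
        \prod_{i=1}^2 \HH^2(\Sigma,E_i^\times) \to \HH^2(\Sigma,R^\times) \xrightarrow{\delta} \HH^3(\Sigma,k^\times) \to \prod_{i=1}^2 \HH^3(\Sigma,E_i^\times).
    \end{equation}
    By Hilbert's Theorem 90 and Tsen's theorem, $E_i^\times$ has trivial $\HH^1$ and $\HH^2$ over every subgroup of $\Pi$. It is therefore cohomologically trivial \cite[Chapter IX, Theorem 8]{Ser79}, and $\delta$ in \eqref{eq:MV} is an isomorphism.

    Next, $\Pic(R)$ is the quotient of $\Pic(C_1 \times C_2)$ by $\Pic(C_1) \oplus \Pic(C_2)$. This is the group of classes of correspondences, which is $\Hom(P(C_1),P(C_2)) = 0$. So $E^\times/R^\times$ is the free abelian group on the height one primes of $R$. Being a permutation module, it has trivial $\HH^1$. It follows that $\HH^2(\Sigma,R^\times)$ injects into $\HH^2(\Sigma,E^\times) = \Br(E/E^\Sigma)$. We define $\iota_\Sigma$ as the composite of $\delta^{-1}$ with this injection. Both maps commute with restriction.
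\end{proof}

\begin{remk}
    If $|\Pi|$ is invertible in $k$, then a choice of roots of unity gives isomorphisms
    \begin{equation} \label{eq:Coefficients}
        \HH^3(\Sigma,k^\times) \cong \HH^3(\Sigma,\Qbb/\Zbb) \cong \HH^4(\Sigma,\Zbb),
    \end{equation}
    compatible with restriction. A finite subgroup $\Pi$ of $\mathrm{SU}(2)$ acts freely on the $3$-sphere, so $\HH^4(\Pi,\Zbb)$ is cyclic of order $|\Pi|$. Under the assumption of Theorem \ref{thm:MV}, such a group is admissible over $E^\Pi$. The quaternion group of order $8$ thus gives a particularly simple example in which \eqref{eq:Sylow} fails.
\end{remk}

\subsection{Very general surfaces}

For most groups $G$, the exponent of $\HH^4(G,\Zbb)$ is smaller than $|G|$. We get around this by enlarging the group.

\begin{thm} \label{thm:Quotient}
    Let $G$ be a finite group of order $n$ invertible in $k$. Let $I \subseteq \Zbb[G]$ be the augmentation ideal, and put
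    \begin{equation*}
        M := \Hom(I,\Zbb/n), \qquad \Pi := (M \rtimes G) \times \Zbb/n.
    \end{equation*}
    If $\Pi$ acts faithfully on two curves $C_1$ and $C_2$ with $\Hom(P(C_1),P(C_2)) = 0$, then $G$ is admissible over $k(C_1 \times C_2)^\Pi$.
\end{thm}
\begin{proof}
    Let $\Pi_0 := M \times \Zbb/n$ be the kernel of $\Pi \to G$. It suffices to find $c \in \HH^3(\Pi,\Qbb/\Zbb)$ of order $n$ whose restriction to $\Pi_0$ is zero. Indeed, by Theorem \ref{thm:MV} and \eqref{eq:Coefficients}, the class $\iota_\Pi(c) \in \Br(E^\Pi)$ then has order $n$ and is split by $E^{\Pi_0}$, which is Galois over $E^\Pi$ with group $G$.

    Put $\Gamma := M \rtimes G$. The maps $(m,g) \mapsto g - 1 \in I$ and $(m,g) \mapsto m \in M$ are $1$-cocycles on $\Gamma$. Their cup product is the $2$-cocycle
    \begin{equation*}
        a((m,g),(m',g')) := (gm')(g-1) \in \Zbb/n.
    \end{equation*}
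    It vanishes whenever its first argument lies in $M$. Identify $\Zbb/n$ with a subgroup of $\Qbb/\Zbb$. We claim that $a$ has order $n$ in $\HH^2(\Gamma,\Qbb/\Zbb)$.

    Suppose that $ja(x,y) = \varphi(x) + \varphi(y) - \varphi(xy)$ for an integer $j$ and a map $\varphi: \Gamma \to \Qbb/\Zbb$. Then $\varphi$ is additive on $M$, so there is $i \in I$ with $\varphi(m,1) = m(i)$ for all $m \in M$. Evaluating $\varphi$ on both sides of $(0,g)(g^{-1}m,1) = (m,1)(0,g)$ gives
    \begin{equation*}
        j\,m(g-1) = \varphi(g^{-1}m,1) - \varphi(m,1) = m(gi - i)
    \end{equation*}
    for all $m \in M$ and $g \in G$. Hence $j(g-1) \equiv gi - i \pmod{nI}$. This shows that $j - i \in \Zbb[G]$ is $G$-invariant modulo $n$, so it is congruent to a multiple of $\sum_{g \in G} g$. Applying the augmentation yields $j \equiv 0 \pmod{n}$, as claimed.

    Since $\HH^2(\Gamma,\Qbb/\Zbb) = \Hom(\HH_2(\Gamma,\Zbb),\Qbb/\Zbb)$, there is $z \in \HH_2(\Gamma,\Zbb)$ such that $\langle a,z \rangle$ has order $n$. Let $\chi \in \HH^1(\Zbb/n,\Zbb/n)$ be the identity and $e \in \HH_1(\Zbb/n,\Zbb)$ the class of $1$. Let $c$ be the image in $\HH^3(\Pi,\Qbb/\Zbb)$ of the cross product $a \times \chi \in \HH^3(\Pi,\Zbb/n)$. Then $nc = 0$ and $\langle c, z \times e \rangle = \pm\langle a,z \rangle$, so $c$ has order $n$. It vanishes on $\Pi_0$ because $a$ vanishes on $M$.
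\end{proof}

\begin{coro} \label{coro:VeryGeneral}
    For every finite group $G$, there is a smooth projective complex surface whose Kuranishi family $(S_t)$ has a smooth base of positive dimension, and such that $G$ is admissible over $\Cbb(S_t)$ for all $t$ outside a countable union of proper closed analytic subsets.
\end{coro}
\begin{proof}
    Let $\Pi$ be as in Theorem \ref{thm:Quotient}, and let $g \ge 2$ be such that $\Pi$ is generated by $g$ elements. The fundamental group of a curve of genus $g$ over $\bar{\Qbb}$ maps onto the free profinite group of rank $g$. Such a curve therefore has a connected \'etale $\Pi$-cover $C_1$.

    Next, take a stable curve over $\bar{\Qbb}[[x]]$ with smooth generic fibre, whose special fibre is an irreducible rational curve with $g$ nodes. The fundamental group of the dual graph is free of rank $g$. So the special fibre has a connected \'etale $\Pi$-cover with rational components, and this cover extends over $\bar{\Qbb}[[x]]$ \cite[Expos\'e X, Th\'eor\`eme 2.1]{SGA1}. The geometric generic fibre $C_2$ of the extension is smooth and connected, and its Jacobian has purely toric reduction \cite[\S 9.2]{BLR90}. As $P(C_1)$ has good reduction, we get $\Hom(P(C_1),P(C_2)) = 0$ over the algebraic closure of $\bar{\Qbb}((x))$. We identify this field with $\Cbb$.

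    Put $S := (C_1 \times C_2)/\Pi$ and $B_i := C_i/\Pi$. This is a surface isogenous to a product in the sense of Catanese \cite{Cat00}. By the K\"unneth formula,
    \begin{equation*}
        \HH^1(S,T_S) = \HH^1(B_1,T_{B_1}) \oplus \HH^1(B_2,T_{B_2}).
    \end{equation*}
    Hence the Kuranishi family of $S$ is the family $S_t = (C_{1,t} \times C_{2,t})/\Pi$, over a polydisc of dimension $6g-6$, obtained by deforming $B_1$ and $B_2$ together with their \'etale covers. For each nonzero homomorphism $\HH^1(C_1,\Zbb) \to \HH^1(C_2,\Zbb)$, the locus where it is a morphism of Hodge structures is closed analytic and misses the origin. Outside these countably many loci, Theorem \ref{thm:Quotient} applies to $S_t$.
\end{proof}

\section{Applications} \label{sec:Applications}

\subsection{Potential adequacy}

The maximal subfields constructed so far are pulled back from curves. We now treat arbitrary separable extensions.

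\begin{thm} \label{thm:Potential}
    Let $F$ be the function field of a surface over $k$, and let $L/F$ be a finite separable extension. There is a finite extension $F'/F$ such that $L \otimes_F F'$ is a field, adequate over $F'$.
\end{thm}

Recall two facts about a function field $E$ in one variable over a field $K$, having a place of degree one. The extension $E/K$ is regular \cite[\S 2.6]{FJ08}. By the Riemann--Roch theorem, for every sufficiently large $d$ there is $y \in E$ with $[E:K(y)] = d$.

\begin{lemm} \label{lemm:Place}
    Let $F$ be the function field of a surface over $k$, and let $E/F$ be a finite separable extension. There is $t \in F \setminus k$ such that $E$ has a place of degree one over $k(t)$.
\end{lemm}
\begin{proof}
    Choose an \'etale morphism $V \to U$ of smooth affine surfaces inducing $E/F$, and a closed point $x \in V$. Let $u,v \in F$ be local parameters at the image of $x$. They are also local parameters at $x$. Put $t := u/v$. The exceptional curve of the blow-up of $x$ defines a discrete valuation of $E$ which is trivial on $k(t)$ and has residue field $k(t)$.
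\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Potential}]
    Let $n := [L:F]$. Let $E/F$ be the Galois closure of $L/F$, with group $G$, and write $L = E^H$. Take $t$ as in Lemma \ref{lemm:Place}, so that $E/k(t)$ is regular. Choose a Galois extension $E_0/K_0$ of function fields of curves with group $G$, put $L_0 := E_0^H$, and embed $k(t)$ into $K_0$. Then $\tilde{E} := E \otimes_{k(t)} E_0$ is a field on which $G$ acts diagonally. The fixed field $F_1$ contains $K_0$ and is a finite extension of $F$. Since $G$ acts faithfully on $E$ and on $E_0$, the natural $G$-equivariant maps
    \begin{equation*}
        E \otimes_F F_1 \to \tilde{E} \leftarrow E_0 \otimes_{K_0} F_1
    \end{equation*}
    are isomorphisms. Taking $H$-invariants gives
    \begin{equation} \label{eq:Twist}
        L \otimes_F F_1 \cong L_0 \otimes_{K_0} F_1.
    \end{equation}

    As $\tilde{E}/E_0$ is regular, so is $F_1/K_0$. Thus $F_1 = K_0(Z)$ for a smooth geometrically integral affine curve $Z$ over $K_0$. Choose a plane equation $f(x,y) = 0$ for $F_1$, separable in $y$. By Hilbert's irreducibility theorem \cite[\S 12.2]{FJ08}, the polynomial $f(x_0,y)$ is irreducible over $E_0$ for infinitely many $x_0 \in K_0$. So $Z$ has a closed point whose residue field $K_1$ is linearly disjoint from $E_0$ over $K_0$.

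    Fix a curve $X$ of positive genus over $k$, and apply Corollary \ref{coro:Brauer} to the extension $L_0 \otimes_{K_0} K_1$ of $K_1$. We obtain a finite extension $K'/K_1$ such that $L' := L_0 \otimes_{K_0} K'$ is a field, and a class $\alpha \in \Br(L'(X)/K'(X))$ of order $n$.

    Write $K'(X)$ as a finite extension of a rational function field $K'(w)$, say of degree $e$. Since $Z(K') \neq \varnothing$, the field $K'(Z)$ has a place of degree one. We may therefore write it as an extension of $K'(w)$ of some degree $d$ prime to $ne$. Then
    \begin{equation*}
        F' := K'(Z) \otimes_{K'(w)} K'(X)
    \end{equation*}
    is a field, finite over $F$ and of degree $d$ over $K'(X)$. As $d$ is prime to $n$, the class $\alpha$ still has order $n$ over $F'$, and $L'(X) \otimes_{K'(X)} F'$ is a field. This field splits $\alpha$, and by \eqref{eq:Twist} it is $L \otimes_F F'$. It is therefore adequate over $F'$.
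\end{proof}

\subsection{A field over which all groups are admissible}

Every algebraic extension of $k(x,y)$ is a $C_2$ field, of cohomological dimension at most $2$, on which period equals index away from the characteristic. Our last result shows that these properties impose no condition on admissible groups, even over a single field.

\begin{thm} \label{thm:All}
    Let $F$ be the function field of a surface over $k$. There is an algebraic extension of $F$ over which every finite group is admissible.
\end{thm}
\begin{proof}
    Enumerate the finite groups as $G_1, G_2, \ldots$, and put $n_j := |G_j|$. By Theorem \ref{thm:Main}, there is a $G_j$-crossed product division algebra $D_j$ whose center $M_j$ is the function field of a surface over $k$. By Lemma \ref{lemm:Place} and the facts recalled before it, the function field of any surface is an extension of $k(x,y)$ of any sufficiently large degree.

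    We define a tower starting from $F_0 := F$. Given $F_{j-1}$, write it as an extension of $k(x,y)$ of degree $d$ prime to $n_j$. Write $M_j$ as an extension of $k(x,y)$ of degree $d'$ prime to $d\,n_1 \cdots n_j$. Then $F_j := F_{j-1} \otimes_{k(x,y)} M_j$ is a field, of degree $d$ over $M_j$ and of degree $d'$ over $F_{j-1}$.

    For all $i \ge j$, the degree $[F_i:M_j]$ is prime to $n_j$. So $D_j \otimes_{M_j} F_i$ is again a $G_j$-crossed product division algebra. The same then holds over $\bigcup_i F_i$, which is the required field.
\end{proof}

\end{document}
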